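# A short proof of the Chen–Chen theorem on weak ℚ-Fano threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. A. Chen and M. Chen proved that a terminal weak ℚ-Fano threefold satisfies $-K^3\ge 1/330$, $h^0(-6K)>0$ and $h^0(-8K)>1$, and that $h^0(-4K)>0$ except possibly for one basket. We give a short proof that uses neither their theory of packings nor a computer. The volume bound comes from a quadratic residue condition on the denominator of $-K^3$. The other bounds come from the subadditivity of $\max(t,0)$. We also show by an example that the extremal basket alone does not force $-K^3=1/330$.

## 1. Introduction

A *terminal weak ℚ-Fano threefold* is a complex projective threefold $X$ with terminal singularities and $-K_X$ nef and big. Put
$$v=-K_X^3>0,\qquad p_n=h^0(X,-nK_X).$$
Reid's basket $B_X$ is a finite multiset of coprime pairs $(b,r)$ with $0<b\le r/2$. The pair $(b,r)$ stands for a virtual singularity $\frac1r(1,-1,b)$, and $r$ is called its *index*.

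**Theorem 1** (Chen–Chen [CC, Theorem 1.1]). *Let $X$ be a terminal weak ℚ-Fano threefold.*

1. *$p_4>0$, unless $B_X$ is $B_*=\{2\times(1,2),\,3\times(2,5),\,(1,3),\,(1,4)\}$.*
2. *$p_6>0$ and $p_8>1$.*
3. *$v\ge 1/330$. Equality holds if and only if $B_X$ is $B_0=\{(1,2),(1,3),(2,5),(2,11)\}$ and $p_1=1$.*

The volume bound is attained by Iano-Fletcher's hypersurface $X_{66}\subset\mathbb P(1,5,6,22,33)$ [IF, List 16.6, No. 95].

The condition $p_1=1$ is not displayed in [CC, Theorem 1.1]. The proof there works with pairs $(B,p_1)$, suppresses $p_1$ from the notation [CC, 3.2], and finds $B_0$ in the case $p_1=1$. The equivalence must be read in this way, because the "if" direction is false without the condition.

**Proposition 2.** *There is a terminal weak ℚ-Fano threefold with basket $B_0$ and $v=661/330$.*

### Previous work

The proof in [CC] rests on the theory of packings and canonical sequences of baskets from [CC2]. It classifies the possible baskets with $p_2=0$ into 23 types. It then bounds the volume by a nested case analysis on $p_1,\dots,p_4$, searching through packings in the resulting cases.

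I know of no other written proof, and later papers such as [J] and [JZ] quote this one. The numerical possibilities can also be listed by machine: Brown, Kasprzyk and Reid [BKR] enumerate the 8314 baskets for which inequality (2) below is strict.

### What is new

- **The volume bound (§2)** is proved without estimating any plurigenus. If $v\le1/330$, then $v=1/N$ for one of fourteen integers $N$. Thirteen of these fail a quadratic residue test, and the same congruence determines the basket for $N=330$.
- **Parts 1 and 2 (§3)** are proved directly on the basket of $X$. No packings are used, and the baskets with $p_2=0$ are not classified. This section is independent of §2.
- **Proposition 2 (§4)** appears to be new. It is not used in the proof of Theorem 1.

The idea of splitting indices into prime powers comes from Chen and Jiang's bound on the Gorenstein index [CJ, Proposition 2.4]. The quantities $\sigma$ and $\Delta_n$ in §3 are those of [CC], and our linear relations among the $p_n$ are variants of relations found there. We derive all of them from scratch.

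### The two inputs

Unless stated otherwise, sums run over $B_X$. Let $\overline a$ denote the least nonnegative residue of $a$ modulo $r$. Reid's Riemann–Roch formula [R, §10] and Kawamata–Viehweg vanishing give
$$2(p_n-p_{n-1})=n^2v+4-\sum\frac{\overline{nb}\,(r-\overline{nb})}{r}\qquad(n\ge1),\tag{1}$$
where $p_0=1$. The inequality $-K_X\cdot c_2(X)\ge0$ of [KMMT, Theorem 1.2], together with [R, (10.3)], gives
$$\sum c(r)\le24,\qquad\text{where } c(r)=r-\frac1r.\tag{2}$$
These are the only results quoted in the proof of Theorem 1, and both are also used in [CC]. The case $n=1$ of (1) reads
$$v=2p_1-6+\sum\frac{b(r-b)}r.\tag{3}$$

## 2. The volume

If $B_X=B_0$ and $p_1=1$, then (3) gives $v=1/330$. It therefore suffices to assume $v\le1/330$ and to deduce that $B_X=B_0$ and $p_1=1$.

Let $N\ge330$ be the denominator of $v$ in lowest terms. Write $N=q_1\cdots q_k$, where $q_1<\dots<q_k$ are powers of distinct primes.

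### Step 1. The possible denominators

By (3), each $q_j$ divides some index. Assign it to one such index. Every index is then the product of the $q_j$ assigned to it and a cofactor. For positive integers $a,q$ we have
$$c(aq)-c(a)-c(q)=(a-1)(q-1)\Bigl(1-\frac1{aq}\Bigr)\ge0.\tag{4}$$
Hence (2) gives
$$\varepsilon:=24-\sum_j c(q_j)\ge0.$$

Since $c(2)+c(3)+c(5)+c(7)+c(11)>24$, we have $k\le4$. Thus $\sum_j1/q_j<6/5$, and this sum is less than $1$ unless $(q_1,q_2)=(2,3)$. So $\sum_jq_j\le24$, except that $25$ is allowed when $(q_1,q_2)=(2,3)$.

Now $N\ge330$ forces $k\ge3$. If $k=3$, it also forces $q_1\ge4$, because $2\cdot11\cdot12<330$ and the only numerical candidate with $q_1=3$ is $(3,10,11)$, where $10$ is not a prime power. The remaining possibilities are as follows.

| first $k-2$ factors | bound on $q_{k-1}+q_k$ | $(q_{k-1},q_k)$ | $N$ |
|---|---|---|---|
| 4 | 20 | (7,13), (9,11) | 364, 396 |
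| 5 | 19 | (7,11), (8,9), (8,11) | 385, 360, 440 |
| 7 | 17 | (8,9) | 504 |
| 2, 3 | 20 | (5,11), (5,13), (7,11), (7,13) | 330, 390, 462, 546 |
| 2, 5 | 17 | (7,9) | 630 |
| 3, 4 | 17 | (5,7), (5,11) | 420, 660 |
| 3, 5 | 16 | (7,8) | 840 |

The numerator of $v$ is prime to $N$ and at most $N/330<3$. Both values $N\ge660$ are even, so $v=1/N$.

### Step 2. A quadratic residue test

Let $q$ be one of the $q_j$, a power of the prime $\ell$. Let $(b,r)$ be the pair to which it is assigned, and write $r=aq$. Keeping the error term of (4) in Step 1 gives
$$\varepsilon\ge(a-1)(q-1)\Bigl(1-\frac1{aq}\Bigr).\tag{5}$$
If $\ell$ divides the index of a second pair, then it divides the cofactor of that index, and so $\varepsilon\ge c(\ell)$.

Suppose that $\varepsilon<c(\ell)$ and $r\mid N$. Then no other index is divisible by $\ell$. Multiplying (3) by $N$ and reducing modulo $q$ gives
$$1\equiv-\frac Nr\,b^2\pmod q.\tag{6}$$
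In particular, $-N/r$ is a square modulo $q$.

For each $N\ne330$, the following table gives a factor $q$ for which $-N/q$ is not a square modulo $q$.

| $q$ | unit squares mod $q$ | $N$ | $-N/q \bmod q$ |
|---|---|---|---|
| 5 | 1, 4 | 360, 385, 390, 440, 660, 840 | 3, 3, 2, 2, 3, 2 |
| 7 | 1, 2, 4 | 420, 504, 546 | 3, 5, 6 |
| 9 | 1, 4, 7 | 630 | 2 |
| 11 | 1, 3, 4, 5, 9 | 396, 462 | 8, 2 |
| 13 | 1, 3, 4, 9, 10, 12 | 364 | 11 |

If $N\ne330,420$, then either $\sum_j q_j\ge23$ or $N=360$. In both cases $\varepsilon<5/2<c(3)\le c(\ell)$. Inequality (5) forces $r=q$, and (6) contradicts the table.

If $N=420$, then $\varepsilon<6<c(7)$, and (5) gives $r\in\{7,14\}$. Neither $-60$ nor $-30$ is a square modulo $7$, so (6) fails again.

Hence $v=1/330$.

### Step 3. The basket

Now $\varepsilon<9/2<c(5)$. For $q=11$, (5) gives $r=11$, and then (6) gives $b=2$. For $q=5$, (5) gives $r\in\{5,10\}$. Since $-33$ is not a square modulo $5$, (6) gives $r=5$ and $b=2$.

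Let $W$ be the sum of $b(r-b)/r$ over the remaining pairs. By (3), $W=19/6-2p_1$. Since $b(r-b)/r\le r/4\le c(r)/3$, inequality (2) gives
$$0\le W\le\tfrac13\bigl(24-c(5)-c(11)\bigr)<3.$$
Thus $p_1=1$ and $W=7/6$.

A pair with $b\ge2$ contributes at least $6/5$ to $W$, and a pair $(1,r)$ contributes $1-1/r\in[1/2,1)$. So exactly two pairs $(1,r)$ and $(1,r')$ remain, with $1/r+1/r'=5/6$. They are $(1,2)$ and $(1,3)$. This proves part 3 of Theorem 1. ∎

## 3. The anti-plurigenera

Multiplication by a nonzero section shows that $p_{i+j}\ge p_j$ whenever $p_i>0$. In particular, $p_4\ge p_2$ always holds.

Write $t_+=\max(t,0)$, and set
$$\sigma=\sum b,\qquad \Delta_n=\sum\ \sum_{j\ge1}(nb-jr)_+.$$
For an integer $a\ge0$ we have
$$\frac{\overline a(r-\overline a)-a(r-a)}{2r}=\sum_{j\ge1}(a-jr)_+,$$
because both sides vanish for $a<r$ and increase by $a$ when $a$ is replaced by $a+r$. So (1) and (3) give
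$$p_n-p_{n-1}=2+n^2(p_1-3)+\binom n2\sigma-\Delta_n.\tag{7}$$

For a pair $(b,r)$, put $\alpha=(3b-r)_+$ and $\beta=(4b-r)_+$. Since $2b\le r$, we have $\Delta_2=0$, $\Delta_3=\sum\alpha$ and $\Delta_4=\sum\beta$. Subadditivity of $t_+$ bounds every term of $\Delta_5,\dots,\Delta_8$ that can be nonzero:
$$\begin{aligned}
(5b-r)_+&\le\beta+b, & (5b-2r)_+&\le\alpha,\\
(6b-r)_+&\le\beta+2b, & (6b-2r)_+&=2\alpha,\\
(7b-r)_+&\le\beta+3b, & (7b-2r)_+&\le\alpha+\beta, & (7b-3r)_+&\le\alpha,\\
(8b-r)_+&\le\beta+4b, & (8b-2r)_+&=2\beta, & (8b-3r)_+&\le2\alpha.
\end{aligned}$$
Therefore every pair contributes a nonnegative integer to each of
$$\begin{aligned}
E_5&=\sigma+\Delta_3+\Delta_4-\Delta_5, & E_6&=2\sigma+2\Delta_3+\Delta_4-\Delta_6,\\
E_7&=3\sigma+2\Delta_3+2\Delta_4-\Delta_7, & E_8&=4\sigma+2\Delta_3+3\Delta_4-\Delta_8.
\end{aligned}$$
Directly from the definitions,
$$\sigma+\Delta_3-\Delta_4=\sum\min\{b,(r-3b)_+\},\qquad E_6=\sum\min\{2b,(r-4b)_+\}.\tag{8}$$

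### 3.1. The case $p_1>0$

Only $p_8>1$ needs proof. If it fails, then $p_0=p_1=\dots=p_8=1$. By (7), $\sigma=6$ and $\Delta_n=(n-1)(n-2)$ for $2\le n\le8$. In particular,
$$\Delta_8-\Delta_5-2\Delta_4-\Delta_3=16.$$
Since $(8b-3r)_+\le(5b-2r)_++\alpha$, a pair contributes at most $(8b-r)_+-(5b-r)_+$ to the left side. This is at most $3b$, and it is zero if $r\ge8b$. As $16>3(\sigma-1)$, every pair has $r<8b$.

Both sums in (8) equal $2$. By the first, the pairs with $r>4b$ have $\sum b\le2$. If one of them had $b=2$, the second sum would give $r=10$, contradicting coprimality. So these pairs form one of the collections
$$\{(1,5),(1,5)\},\qquad\{(1,6)\},\qquad\{(1,7)\}.$$
Let $n$ be their common index. They contribute nothing to (1) for this $n$. The other pairs satisfy $\sum b\le5$ and $\sum(4b-r)=\Delta_4=6$, so their indices add up to at most $14$. Each of them contributes at most $r/4$ to the sum in (1). Hence
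$$0=2(p_n-p_{n-1})\ge n^2v+4-\tfrac{14}4>0,$$
a contradiction.

### 3.2. The case $p_1=0$ and $p_4>p_2$

Whenever $p_1=0$, formula (7) for $n=2,3,4$ gives
$$\sigma=10+p_2,\qquad\Delta_3=5+4p_2-p_3,\qquad\Delta_4=14+6p_2+p_3-p_4.\tag{9}$$
Summing (7) over $5\le n\le6$ and over $5\le n\le8$, and substituting (9), gives
$$\begin{aligned}
p_6&=3p_4+p_3-2p_2-2+E_5+E_6,\\
p_8&=8p_4-6p_2-7+E_5+E_6+E_7+E_8.
\end{aligned}\tag{10}$$

Suppose $p_4>p_2$. Then $p_4\ge1$, $p_6\ge1$ and $p_8\ge1+E_7$, so we are done unless $E_7=0$.

The three inequalities that define $E_7$ are strict when $b/r$ lies in $(0,\frac14)$, $(\frac14,\frac13)$ and $(\frac13,\frac12)$ respectively. So if $E_7=0$, every index is $2$, $3$ or $4$. For these indices, $\overline{nb}(r-\overline{nb})$ has the same sum over $1\le n\le4$ as over $5\le n\le8$. Then (1) gives $p_8-p_4=p_4-1+72v$, and so $p_8>1$.

### 3.3. The case $p_1=0$ and $p_4=p_2$

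By (8) and (9),
$$\sum\min\{b,(r-3b)_+\}=1-2p_3.$$
So $p_3=0$, and exactly one pair $(b_0,r_0)$ has $r_0>3b_0$. It satisfies $b_0=1$ or $r_0=3b_0+1$.

Let $\sum'$ denote summation over the other pairs. Write each of them as
$$(b,r)=m(1,2)+e(1,3),\qquad m=3b-r\ge0,\quad e=r-2b\ge0.$$
The integers $m$ and $e$ are coprime. Since $\sum'm=\Delta_3$ and $b=m+e$, (9) gives
$$\sum\nolimits'm=5+4p_2,\qquad\sum\nolimits'e=5-3p_2-b_0.\tag{11}$$
In particular, $p_2\le1$.

Put $g=me/r$, so that $b^2/r=m/2+e/3-g/6$. By (3), $v=\sigma-6-\sum b^2/r$. Using (11), the condition $v>0$ becomes
$$G:=\sum\nolimits'g\ >\ A:=1-2b_0+\frac{6b_0^2}{r_0}.\tag{12}$$

**Suppose $p_2=p_4=1$.** Then $\sum'e=2-b_0$. If $b_0=2$, then $r_0=7$ and $G=0<3/7=A$, which is impossible.

So $b_0=1$, and exactly one pair has $e\neq0$, namely a pair $(m+1,2m+3)$. Now (12) reads $m/(2m+3)>6/r_0-1$. Hence either $r_0\ge6$, or $r_0=5$ and $m\ge1$.

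In the first case, $(1,r_0)$ contributes $3$ to $E_5+E_6$. In the second, $(1,5)$ contributes $2$ and $(m+1,2m+3)$ contributes $1$. In both cases (10) gives $p_6\ge2$. Since $p_2>0$, we also have $p_8\ge p_6\ge2$.

**Suppose $p_2=p_4=0$.** We show that $B_X=B_*$. Put $\lambda=3m+2e-6/r$, so that $c(r)=\frac32m+\frac83e+\frac16\lambda$. By (11), inequality (2) becomes
$$L:=\sum\nolimits'\lambda\ \le\ C:=19+16b_0-6c(r_0).\tag{13}$$

The pairs $(1,2)$ and $(1,3)$ have $g=\lambda=0$. Call the other pairs in $\sum'$ *mixed*. The mixed pair $(2,5)$ has $g=1/5$ and $\lambda=19/5$. Every other mixed pair has $m,e\ge1$ and $m\ne e$, so
$$g=\frac1{2/e+3/m}\ge\frac14,\qquad \lambda-25g=\frac{6\bigl((m-e)^2-1\bigr)}r\ge0.\tag{14}$$
In particular $C\ge L\ge0$. Also $b_0\le5$ by (11). This leaves the following possibilities for $(b_0,r_0)$.

| $(b_0,r_0)$ | (1,4) | (1,5) | (1,6) | (2,7) | (3,10) | (4,13) | (5,16) |
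|---|---|---|---|---|---|---|---|
| $A$ | 1/2 | 1/5 | 0 | 3/7 | 2/5 | 5/13 | 3/8 |
| $C$ | 25/2 | 31/5 | 0 | 69/7 | 38/5 | 71/13 | 27/8 |

Since $G>A\ge0$, there is a mixed pair. If $(2,5)$ does not occur, then (12)–(14) give $C\ge25/4$ and $C>25A$. No column satisfies both inequalities, so $(2,5)$ occurs.

Suppose that a mixed pair of another type also occurs. Then $L\ge19/5+25/4>10$. This forces $(b_0,r_0)=(1,4)$ and leaves no room for a third mixed pair. The second pair has $\lambda\le87/10$, hence $3m+2e\le9$, so $(m,e)$ is $(1,2)$, $(2,1)$ or $(1,3)$. But then $G\le1/5+2/7<1/2=A$, a contradiction.

So the mixed pairs are $k\ge1$ copies of $(2,5)$, with $k/5>A$ and $19k/5\le C$. By the table, $k=3$ and $(b_0,r_0)=(1,4)$. Now (11) gives $B_X=B_*$.

Finally, each copy of $(2,5)$ contributes $1$ to each of $E_5$, $E_7$ and $E_8$. So (10) gives $p_6\ge1$ and $p_8\ge2$.

This last case is the only one in which $p_4=0$. Parts 1 and 2 follow, and Theorem 1 is proved. ∎

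## 4. The basket $B_0$ does not determine the volume

We prove Proposition 2 by a weighted blow-up of a toric threefold.

**The toric threefold.** Let
$$Y=\bigl((\mathbb C^3\setminus0)\times(\mathbb C^2\setminus0)\bigr)/(\mathbb C^*)^2,$$
where the coordinates $x,y,z$ and $s,t$ have bidegrees $(3,0),(5,0),(11,0)$ and $(0,1),(14,1)$. This is a projective ℚ-factorial toric threefold, fibred over $\mathbb P(3,5,11)$. Since $3,5,11,14$ are pairwise coprime, its only singularities are the six torus-fixed points:

| | $x\ne0$ | $y\ne0$ | $z\ne0$ |
|---|---|---|---|
| $t=0$ | $\frac13(2,2,2)$ | $\frac15(3,1,4)$ | $\frac1{11}(3,5,3)$ |
| $s=0$ | $\frac13(2,2,1)$ | $\frac15(3,1,1)$ | $\frac1{11}(3,5,8)$ |

The points $\frac13(2,2,1)$, $\frac15(3,1,4)$ and $\frac1{11}(3,5,8)$ are terminal, with pairs $(1,3)$, $(2,5)$ and $(2,11)$. The other three are Gorenstein points of type $\frac1r(1,1,r-2)$ with $r$ odd. Each of these has a projective crepant resolution: the blow-up with weights $\frac1r(1,1,r-2)$ is crepant and replaces $r$ by $r-2$.

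The classes $H=(1,0)$ and $T=(14,1)$ are nef, and hence so is $-K_Y=2T+5H$. The divisor $\{t=0\}\cong\mathbb P(3,5,11)$ has class $T$. It is disjoint from $S=\{s=0\}$, which has class $T-14H$. Thus $H^3=0$, $H^2T=1/165$ and $T^2=14HT$. For $F=\{z=0\}\sim11H$ we obtain
$$(-K_Y)^3=\frac{2558}{165},\qquad(-K_Y)^2\cdot F=\frac{76}{15}.$$

**The blow-up.** Consider the anticanonical divisor
$$D=\{t^2y=s^2x(x^5-y^3)^2\}$$
and the smooth point $Q=(1,1,0;1,0)$ of $Y$. Setting $y=s=1$, we have analytic coordinates at $Q$ given by
$$u_1=z,\qquad u_2=t+\sqrt x\,(x^5-1),\qquad u_3=t-\sqrt x\,(x^5-1).$$
In these coordinates, $F=\{u_1=0\}$ and $D=\{u_2u_3=0\}$.

Let $\pi:Z\to Y$ be the blow-up of $Q$ with weights $(1,1,2)$. It is projective, being the blow-up of the ideal $(u_3)+\mathfrak m_Q^2$ of finite colength. It creates one singular point, of type $\frac12(1,1,1)$. Its exceptional divisor $E\cong\mathbb P(1,1,2)$ satisfies $K_Z=\pi^*K_Y+3E$ and $E^3=1/2$.

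The strict transforms of $D$ and $F$ are $\tilde D=\pi^*D-3E$ and $\tilde F=\pi^*F-E$, and $Q\notin S$. Therefore
$$-K_Z\sim\tilde D\sim3\tilde F+2S,$$
$$(-K_Z)^3=\frac{2558}{165}-\frac{27}2=\frac{661}{330},\qquad(-K_Z)^2\cdot\tilde F=\frac{76}{15}-\frac92=\frac{17}{30}.$$

**Nefness.** Suppose that an irreducible curve $\Gamma\subset Z$ has $-K_Z\cdot\Gamma<0$. It does not lie in $S$, where $-K_Z$ agrees with the nef divisor $-\pi^*K_Y$. So $\Gamma\subset\tilde D\cap\tilde F$.

This intersection meets $E$ in the finite set $\{u_1=u_2u_3=0\}$. The set $D\cap F\cap\{xys=0\}$ is also finite. The open set $F\cap\{xys\ne0\}$ is $\mathbb C^*\times\mathbb C$, with coordinates $\xi=x^5/y^3$ and $\tau=t/(sx^3y)$. On it, $D$ is the curve $\tau^2=(\xi-1)^2/\xi$, which is irreducible because $\xi$ is not a square in $\mathbb C(\xi)$.

Thus $\Gamma$ is the only curve in $\tilde D\cap\tilde F$, and the cycle $\tilde D\cdot\tilde F$ is a positive multiple of $\Gamma$. This contradicts $-K_Z\cdot\tilde D\cdot\tilde F=17/30>0$. Hence $-K_Z$ is nef, and it is big because $(-K_Z)^3>0$.

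Let $X\to Z$ be the crepant resolution of the three Gorenstein points. Then $X$ is a terminal weak ℚ-Fano threefold with basket $B_0$ and $-K_X^3=661/330$. By (3), it has $p_1=2$. ∎
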